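\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Concentration on curves without gap conditions]
{Concentration on curves without gap conditions for a two dimensional Gross-Pitaevskii model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study standing waves of unit mass for the attractive Gross-Pitaevskii equation in the plane which concentrate along a closed curve. For potentials without symmetry, the known construction excludes infinitely many intervals of resonant values of the interaction strength $a$. We show that these values need not be excluded. We also admit curves whose length is any power of the frequency, and we remove the coupling between the length and the non-degeneracy of the curve. For a class of bounded non-radial potentials this gives at least $c\,a^{2/3}$ solutions for every large $a$. For the cubic equation with prescribed frequency, the gap condition of del Pino, Kowalczyk and Wei is removed whenever one explicit number attached to the curve is not zero.
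\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem with a mass constraint}
An attractive Bose-Einstein condensate in the plane is modelled by
\[
i\Psi_{\mathfrak t}=-\Delta\Psi+W(y)\Psi-a|\Psi|^2\Psi,\qquad \int_{\R^2}|\Psi|^2=1,
\]
with a smooth potential $W\ge0$ and an interaction strength $a>0$. The function $\Psi=a^{-1/2}u(y)e^{i\mu\mathfrak t}$, with $u>0$, is a solution exactly when
\begin{equation}\label{eq}
-\Delta u+Pu=u^3\quad\text{in }\R^2,\qquad P:=\mu+W,
\end{equation}
and
\begin{equation}\label{mass}
\int_{\R^2}u^2\dd y=a .
\end{equation}
The frequency $\mu$ is one of the unknowns.

Ground states and solutions with finitely many peaks are treated in \cite{GS,LPWY}. For radial $W$, Guo, Tian and Zhou \cite{GTZ} found solutions concentrating on large circles. Duan, Wei and Yang \cite{DWY} dropped the symmetry. Writing $\e=\mu^{-1/2}$ and $\beta=\e P^{1/2}$, they consider closed curves $\Gamma$ which are stationary for $\int_\Gamma P^{3/2}$ and satisfy
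\begin{equation}\label{old}
\int_\Gamma\beta^2\le C\e^{\varrho-1},\qquad \mathrm d_\e\ge c\,\e^{\alpha},\qquad \varrho>\frac13+\frac43\alpha,\qquad \alpha,\varrho\in(0,1),
\end{equation}
where $\mathrm d_\e$ is the spectral gap of the second variation. Their existence theorem further requires the gap condition
\begin{equation}\label{gap}
\dist\big(\tfrac{\sqrt3}{4}a,\ 2\pi\mathbb Z\big)\ge c ,
\end{equation}
which excludes a positive proportion of all values of $a$. (The number $3$ is the positive eigenvalue of the operator $\mathcal L_0$ in Section \ref{block}. It is printed as $4$ in \cite{DWY}.)

\subsection{The singularly perturbed equation}
Conditions like \eqref{gap} come from the study of
\begin{equation}\label{sp}
-\varepsilon^2\Delta u+V(y)u=u^p,\qquad u>0 .
\end{equation}
Ambrosetti, Malchiodi and Ni \cite{AMN} conjectured that, along a sequence $\varepsilon_j\to0$, solutions concentrate on non-degenerate critical submanifolds of a weighted volume. Del Pino, Kowalczyk and Wei \cite{DKW} proved this for curves in the plane, for $\varepsilon$ away from a sequence of resonant values. Higher dimensions were treated in \cite{WWY,MSY}, again with resonant values removed. The recent papers \cite{DWY2,DG}, on other exponents and on systems, keep a gap condition as well.

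At a resonant value, the periodic solutions of Dancer \cite{Dancer} bifurcate from the one dimensional profile. We use the nonlinear dispersion of these waves to obtain solutions inside the gaps.

\section{Main results}

\subsection{Assumptions on the curves and the potential}
Fix $C_0\ge1$ and an integer $K\ge2$. Let $\mathcal I=[\mu_1,\mu_2]\subset(0,\infty)$ be an interval, possibly a single point, and put $\e=\mu_1^{-1/2}$. For $\mu\in\mathcal I$ let $\Gamma=\Gamma_\mu$ be a smooth simple closed curve, with arclength parametrization $\gamma(\theta)$, curvature $\kappa$, outer normal $\mathbf n$ and Fermi coordinates $y=\gamma(\theta)+t\mathbf n(\theta)$. The curve is \emph{stationary} for $\int_\Gamma P^{3/2}$ if
\begin{equation}\label{stat}
\kappa P+\tfrac32P_t=0\quad\text{on }\Gamma .
\end{equation}
The second variation in the direction $f\mathbf n$ is then $\int_\Gamma P^{3/2}f\,Jf$, where
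\[
Jf=-P^{-3/2}\big(P^{3/2}f_\theta\big)_\theta+\Big(\frac{3P_{tt}}{2P}-\frac53\kappa^2\Big)f .
\]
We also set
\[
L=\int_\Gamma P^{1/2}\dd\theta,\qquad Q=\int_\Gamma P^{-1/2}\dd\theta .
\]
The first three assumptions below are required for every $\mu\in\mathcal I$. The small constant $c$ is provided by the theorems.

\smallskip\noindent{\bf (H1).} {\it $\Gamma_\mu$ is stationary, and its constant speed parametrization over $\R/\mathbb Z$ is continuous in $\mu$ in the $C^1$ norm. The Fermi coordinates define a diffeomorphism for $|t|<1/C_0$, and $L\le\e^{-K}$.}

\smallskip\noindent{\bf (H2).} {\it $|\nabla^jW|\le C_0P$ for $|t|<1/C_0$ and $1\le j\le m$, where either {\rm(a)} $m=3$ and $Q\le c$, or {\rm(b)} $m=8K+5$.}

\smallskip\noindent{\bf (H3).} {\it $\|Pf\|_\infty\le D\|P\,Jf\|_\infty$ for all $f\in C^2(\Gamma)$, with a number $1\le D\le c/\e$.}

\smallskip\noindent{\bf (H4).} {\it The ratio $Q/L$ varies over $\mathcal I$ by a factor at most $C_0$.}

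\smallskip
Assumption (H3) makes $J$ invertible and forces $\e\le c$. The ratio $Q/L$ is an average of $1/P$ on $\Gamma$, so (H4) is automatic if $P\le C_0\mu_1$ on the curves. Errors in the mass will be measured by
\[
\Theta=Q+\sup\Big\{\Big|\int_\Gamma\kappa P^{1/2}f\dd\theta\Big|:\ |Jf|\le\frac1P\Big\}.
\]
Since $\kappa$ is bounded by \eqref{stat}, we have $\Theta=O(DQ)=O(\e^2DL)=O(\e L)$.

\subsection{Existence of solutions with concentration}
Let $U(x)=\sqrt2\sech x$, and let $d_P$ be the distance to $\Gamma$ in the metric $P\,|\mathrm dy|^2$. Near $\Gamma$ one has $d_P=P(\gamma(\theta))^{1/2}|t|(1+O(|t|))$. We say that $u$ \emph{concentrates on} $\Gamma$ if $u>0$, $\int(|\nabla u|^2+Pu^2)<\infty$, and
\begin{equation}\label{conc}
\big|P^{-1/2}u-U(d_P)\big|\le C\e D,\qquad
u\le C\max_\Gamma P^{1/2}\,e^{-\dist(y,\Gamma)/(2\e)}\qquad\text{in }\R^2 .
\end{equation}
In the next two theorems, $c$ and $C$ are positive constants which depend only on $C_0$ and $K$.

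\begin{theorem}\label{thm1}
Assume {\rm(H1)--(H4)}, and let $\mu',\mu''$ be the endpoints of $\mathcal I$ in either order. For \emph{every} $a$ with
\begin{equation}\label{range}
4L(\mu')+C\Theta(\mu')\le a\le4L(\mu'')-C\Theta(\mu'')
\end{equation}
there are $\mu\in\mathcal I$ and a solution of \eqref{eq}--\eqref{mass} which concentrates on $\Gamma_\mu$. Assumption {\rm(H4)} is not needed if $\dist(\frac{\sqrt3}4a,2\pi\mathbb Z)\ge C\max_{\mathcal I}Q$.
\end{theorem}

For the following potentials all the assumptions can be verified.

\begin{corollary}\label{cor1}
Let $W=F(r,\vartheta)$ in polar coordinates for large $r$, where $F$ is smooth and $1$-periodic in $r$. Suppose that for some $r_1<r_2$
\[
F_{rr}>0\ \text{ on }[r_1,r_2]\times S^1,\qquad
\max_\vartheta F_r(r_1,\vartheta)<\min\Big\{0,\ \min_\vartheta F_r(r_2,\vartheta)\Big\}.
\]
Then there is $c_W>0$ such that, for every sufficiently large $a$, problem \eqref{eq}--\eqref{mass} has at least $c_Wa^{2/3}$ positive solutions. After a dilation, each of them concentrates on a closed curve, with $\e D\to0$ in \eqref{conc} as $a\to\infty$.
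\end{corollary}

An example is $F=2+(1+\frac12\cos\vartheta)\cos2\pi r$, with $r_1=\frac13$ and $r_2=\frac12$. When $\nabla W$ is bounded, \eqref{stat} gives $|\kappa|\le C\e^2$ and hence $|\Gamma|\ge\e^{-2}/C$. So \eqref{old} never holds for such potentials.

For a prescribed frequency we need the constant
\begin{equation}\label{bdef}
\mathfrak b=\frac{13}{35}-\frac98\int_\R\sech^5x\ \big(13-\partial_x^2-6\sech^2x\big)^{-1}\sech^5x\dd x\ \in\Big[\frac{17}{63},\frac{13}{35}\Big]
\end{equation}
and the \emph{twist}
\[
T=\frac23\int_\Gamma\kappa P^{1/2}\,J^{-1}\Big(\frac\kappa P\Big)\dd\theta-\mathfrak b\,Q .
\]

\begin{theorem}\label{thm2}
Let $\mathcal I=\{\mu\}$ and assume {\rm(H1)--(H3)}. If
\[
|T|\ge\Theta/C_0\qquad\text{or}\qquad\dist(\sqrt3L,2\pi\mathbb Z)\ge C\Theta,
\]
then \eqref{eq} has a solution which concentrates on $\Gamma$ and satisfies $|\int u^2-4L|\le C\Theta$.
\end{theorem}

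\begin{corollary}\label{cor2}
Let $V$ be smooth on $\R^2$ with $\inf V>0$. Let $\Gamma$ be a simple closed curve which is stationary and non-degenerate for $\int_\Gamma V^{3/2}$, and define $J$ with $V$ in place of $P$. If
\begin{equation}\label{twist}
\frac23\int_\Gamma\kappa V^{1/2}J^{-1}\Big(\frac\kappa V\Big)\ne\mathfrak b\int_\Gamma V^{-1/2},
\end{equation}
then for \emph{all} small $\varepsilon$ equation \eqref{sp} with $p=3$ has a solution $u$ such that $u/\varepsilon$ concentrates on $\Gamma$, with $P=V/\varepsilon^2$. Without \eqref{twist}, the same holds whenever $\dist(\sqrt3\,\varepsilon^{-1}\int_\Gamma V^{1/2},2\pi\mathbb Z)\ge C\varepsilon$.
\end{corollary}

In \cite{DKW} the last distance must stay above a fixed constant. Condition \eqref{twist} is generic. Indeed, multiplying $V$ by $1+\tau t^2$ near $\Gamma$ only replaces $J$ by $J+3\tau$. The left side of \eqref{twist} is then meromorphic in $\tau$ and tends to $0$ as $\tau\to+\infty$. Hence equality occurs only for a discrete set of $\tau$.

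\subsection{Outline of the strategy and further comments}
Sections \ref{s3}--\ref{s6} reduce \eqref{eq} to a system for a displacement $\xi$ of the curve and a complex amplitude $\zeta$ of the resonant mode. In Section \ref{s7} we damp the equation for $\zeta$ and follow a connected set of solutions as the damping is switched off. If $\zeta$ became large, then $|\zeta|$ would be almost a constant $r$. Its winding number $j$ and the mass $M$ would satisfy
\[
\frac{2\pi j}{\sqrt3}\approx L_\xi-\mathfrak b\,r^2Q,\qquad \frac M4\approx L_\xi-\frac12r^2Q,
\]
where $L_\xi$ is the value of $L$ for the displaced curve. The unknown $L_\xi$ cancels in the difference, and $\mathfrak b<\frac12$. Since $M=a$ is fixed and $j$ is locally constant, $r$ cannot grow. This is carried out in Section \ref{s8}.

The inner-outer gluing and the use of two parameter functions come from \cite{DKW,DWY}. Expansions along Dancer's branch on a flat cylinder are found in \cite{Yam,ABIK}. The analogous link between resonant radii and Delaunay surfaces is described in \cite{MP}. A rotation number is used to control a continuation argument in \cite{CMZ}. The frequency filters are borrowed from modulation theory \cite{Sch}, and Appendix \ref{appA} is a version of Whitham's conservation of wave action \cite{Whi}.

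\begin{remark}[Comparison with \cite{DWY}]
Assume \eqref{old} and the derivative bounds in (H2) with $m=3$. Then $Q\le C\e^\varrho$, and $L\le\e^{-2}$ for small $\e$. The spectral gap in \cite{DWY} means that $\mathrm d_\e\|\beta^{1/2}f\|_2\le\|\beta^{5/2}Jf\|_2$. Thus $|Jf|\le\beta^{-2}$ implies $\|\beta^{1/2}f\|_2\le C\e^{-\alpha-(1-\varrho)/2}$. Interior estimates and $\max\beta^2\le C\int_\Gamma\beta^2$ then give
\[
D\le C\e^{-\alpha-\frac54(1-\varrho)}\le C\e^{-5/6},\qquad\Theta\le C\e^{\varrho-\alpha}\to0 .
\]
So our theorems cover the whole range \eqref{old}. If $\beta$ is bounded, (H3) already follows from $\varrho>2\alpha-1$. Two differences in the hypotheses should be noted. We bound all derivatives of $W$ up to order three near $\Gamma$. In \cite{DWY} only some of them are listed, although $W_{ttt}$ and $W_{tttt}$ enter the expansions there. We also assume continuity in $\mu$, which is used to solve \eqref{mass} exactly.
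\end{remark}

\begin{remark}[What is not proved]
We do not decide whether \eqref{sp} has a concentrating solution for all small $\varepsilon$ when \eqref{twist} fails. Curves longer than every power of $\mu$ are not treated.
\end{remark}

\section{Preliminaries}\label{s3}

From now on $C$ and the constants in $O(\cdot)$ depend only on $C_0$ and $K$. We first choose a large number $\Lambda$ and put $\delta=\Lambda^{-2}$. Then we choose $c$, and with it $\e$, small in terms of $\Lambda$. Only in the statements of the theorems is $\Lambda$ absorbed into $C$. We set $R=\e^{-1/10}$, and call a quantity \emph{negligible} if it is $O(\e^{-C}e^{-R/4})$.

\subsection{The local form of the equation in Fermi coordinates}
We work in the conformal metric $g=P|\mathrm dy|^2$. Let $s\in\R/L\mathbb Z$ be the $g$-arclength of $\Gamma$ and let $\rho(s)=P^{-1/2}|_\Gamma$. Then $\mathrm d\theta=\rho\dd s$ and $Q=\int\rho^2\dd s$. For functions of $s$, primes denote $\partial_s$. In the Fermi coordinates $(X,s)$ of $g$ we have $g=\mathrm dX^2+G^2\mathrm ds^2$. For $u=P^{1/2}v$,
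\begin{equation}\label{local}
P^{-3/2}(\Delta u-Pu+u^3)=v_{XX}+A_1v_{ss}+A_2v_X+A_3v_s+A_4v-v+v^3,
\end{equation}
where
\[
A_1=G^{-2},\quad A_2=\partial_X\log(PG),\quad A_3=G^{-2}\partial_s\log(P/G),\quad A_4=P^{-1/2}\Delta_gP^{1/2}.
\]

\begin{lemma}\label{geo}
The coordinates $(X,s)$ are valid for $|X|\le4R$. There $d_P=|X|$, $P\asymp\rho^{-2}$, and
\begin{gather*}
G=1+kX+O(\rho^2X^2),\qquad A_1=1-2kX+O(\rho^2X^2),\\
A_2=bX+O(\rho^3X^2),\qquad A_3=p+O(\rho^2|X|),\qquad A_4=q+O(\rho^3|X|).
\end{gather*}
Here $k=\frac23\rho\kappa$, $p=-2\rho'/\rho$, $b$ and $q$ are functions of $s$, and
\[
\e^K/C\le\rho\le\e,\qquad|\rho^{(j)}|+|k^{(j)}|\le C\rho^{j+1}\ \ (j\le2),\qquad|b^{(j)}|+|q^{(j)}|\le C\rho^{j+2}\ \ (j\le1).
\]
For $1\le j\le m-3$, all derivatives of order $j$ of the $A_i$ and of $\log(PG)$ are $O(\rho^j)$.
\end{lemma}

\begin{proof}
Let $h=\log P$. Its derivatives of orders $1,\dots,m$ are bounded near $\Gamma$, and $\kappa=-\frac32h_t$ is bounded in $C^{m-1}$. In particular $|\Gamma|\ge1/C$, so $\max_\Gamma P^{1/2}\le CL\le C\e^{-K}$.

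By the geodesic equation, the map $(t',\theta)\mapsto\exp^g_{\gamma(\theta)}(t'\mathbf n)$ has bounded derivatives up to order $m-1$ for small $|t'|$. Read in the coordinates $(t,\theta)$, it differs from the identity by $O(|t'|)$ in $C^1$. It is therefore injective for small $|t'|$. Since $t'=\rho X$, the first assertions follow. The last one follows from $\partial_X=\rho\,\partial_{t'}$ and $\partial_s=\rho(\partial_\theta+t'(\log\rho)_\theta\,\partial_{t'})$.

The covariant derivatives satisfy $|\nabla_g^jh|_g\le C\rho^j$ for $1\le j\le3$. Hence the Gauss curvature $K_g=-\frac12\Delta_gh$ and $A_4=\frac12\Delta_gh+\frac14|\nabla h|_g^2$ are $O(\rho^2)$, with gradients $O(\rho^3)$. We have
\[
G_{XX}=-K_gG,\qquad G(0,s)=1,\qquad G_X(0,s)=\rho\big(\kappa+\tfrac12h_t\big)=k=-h_X(0,s).
\]
This gives $\partial_X^jG=O(\rho^j)$ for $j\le3$ and $G_s=O(\rho^2|X|)$. It also gives $A_2(0,s)=0$ and $b=(h_{XX}-K_g)|_{X=0}-k^2$. Finally $h_{sX}=O(\rho^2)$ and $h_s(0,s)=p$. Taylor's formula concludes the proof.
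\end{proof}

Let $\mathcal J\xi=-\xi''-p\xi'+b\xi$. The weighted length of the graph $X=\xi(s)$ is $\int P(G^2+\xi'^2)^{1/2}\dd s$, and its second variation is $\int\rho^{-2}\xi\,\mathcal J\xi\dd s$. Comparing with the definition of $J$, we get
\begin{equation}\label{JJ}
\mathcal J(f/\rho)=\rho\,Jf,\qquad\int k\,\frac f\rho\dd s=\frac23\int_\Gamma\kappa P^{1/2}f\dd\theta .
\end{equation}
By (H3) and interior estimates for $J$ on $\theta$-intervals of unit length,
\begin{equation}\label{Jinv}
|\mathcal J\xi|\le\rho^3\quad\Longrightarrow\quad|\xi^{(j)}|\le CD\rho^{j+1}\ \ (j\le2),\qquad\Big|\int k\xi\dd s\Big|\le\Theta .
\end{equation}

\subsection{The block solution $U$}\label{block}
Let $\mathcal L_0=\partial_x^2-1+3U^2$, $S=\sech x$ and $\Z=S^2$. The spectrum of this P\"oschl-Teller operator consists of $(-\infty,-1]$ and the simple eigenvalues $0$ and $3$, with eigenfunctions $U'$ and $\Z$. Define even functions $\varpi_0,\varpi_2$ and an odd function $\varpi_1$ by
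\[
\mathcal L_0\varpi_0=-\tfrac32U\Z^2,\qquad(\mathcal L_0-3)\varpi_1=-6x\Z,\qquad(\mathcal L_0-12)\varpi_2=-\tfrac32U\Z^2 .
\]
They are $O(e^{-|x|})$ together with their derivatives.

\begin{lemma}\label{ints}
We have $\int U^2=4$, $\int U'^2=\int\Z^2=\frac43$, and
\[
\int U\varpi_0=-\frac43,\qquad\int UU'\Z\varpi_1=-\frac23,\qquad
\frac34\int\Big(6U\Z^2\varpi_0+3U\Z^2\varpi_2+\frac34\Z^4\Big)=-6\mathfrak b .
\]
The bounds in \eqref{bdef} hold. In particular $0<\mathfrak b<\frac12$.
\end{lemma}

\begin{proof}
The integrals of $S^2,S^4,S^6,S^8,S^{10}$ are $2,\frac43,\frac{16}{15},\frac{32}{35},\frac{256}{315}$. From $\mathcal L_0S=4S^3$ and $\mathcal L_0S^3=8S^3-6S^5$ we get $\varpi_0=-\frac{\sqrt2}4(2S-S^3)$. Thus $\int U\varpi_0=-\frac43$ and $\int U\Z^2\varpi_0=-\frac{64}{105}$.

Differentiating $\mathcal L_0\Z=3\Z$ gives $(\mathcal L_0-3)\Z'=-6UU'\Z$. Hence $\int UU'\Z\varpi_1=\int x\Z\Z'=-\frac23$.

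Let $\iota=\int S^5(12-\mathcal L_0)^{-1}S^5$. Then $\int U\Z^2\varpi_2=3\iota$, so the last expression in the lemma equals $\frac34(-\frac{104}{35}+9\iota)=-6\mathfrak b$. Since $12-\mathcal L_0\ge9$, we have $0\le\iota\le\frac19\cdot\frac{256}{315}$.
\end{proof}

\subsection{Conventions}
On the cylinder $\mathfrak S=\R\times(\R/L\mathbb Z)$ we use the norms
\[
\|F\|_n=\sup_s\rho(s)^{-n}\big\|e^{|x|/2}F\big\|_{L^2(\R\times(s-1,s+1))},\qquad
\|\phi\|_{n,*}=\sum_{j\le2}\|\nabla^j\phi\|_n .
\]
By Sobolev's inequality, $|\phi|\le C\rho^ne^{-|x|/2}\|\phi\|_{n,*}$. For remainders on $\mathfrak S$, the symbol $O(\rho^n)$ refers to $\|\cdot\|_n$. Since $(1/\rho)'$ is bounded,
\begin{equation}\label{temp}
\rho(s')\le C(1+|s-s'|)\rho(s)\qquad\text{for all }s,s'.
\end{equation}
We write $[\chi]$ for the Fourier multiplier in $s$ given by $[\chi]e^{i\tau s}=\chi(\tau)e^{i\tau s}$.

\begin{lemma}\label{filter}
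Fix $\chi\in C_c^\infty(\R)$, $n\ge0$ and $\tau\in\R$.
\begin{enumerate}
\item[(i)] If $\int_{s-1}^{s+1}|F|\le\rho(s)^n$ for all $s$, then $[\chi]F$ and each of its derivatives are $O(\rho^n)$ pointwise.
\item[(ii)] If $|F'-i\tau F|\le\rho^n$, then $[\chi]F=\chi(\tau)F+O(\rho^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $[\chi]$ is convolution with a Schwartz function. Use \eqref{temp} and, for (ii), the bound $|F(s-s')-e^{-i\tau s'}F(s)|\le C(1+|s'|)^{n+1}\rho(s)^n$.
\end{proof}

Let $\sigma\le1/100$ be the positive number, depending only on $K$, which is fixed in Appendix \ref{appA}. Take real even functions $\chi\in C_c^\infty(-\sigma,\sigma)$ and $\tilde\chi\in C_c^\infty(-2\sigma,2\sigma)$, with $\chi=1$ near $0$ and $\tilde\chi=1$ on $[-\sigma,\sigma]$. Put
\[
\chi_1(\tau)=\chi(\tau-\sqrt3)+\chi(\tau+\sqrt3),\qquad\chi_+(\tau)=\frac{2\tilde\chi(\tau-\sqrt3)}{i(\tau+\sqrt3)} .
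\]

Our parameters are a real function $\xi$ and a complex function $\zeta$ in $C^2(\R/L\mathbb Z)$. Write $\dot\zeta=\zeta'-i\sqrt3\zeta$. The pair $(\xi,\zeta)$ is \emph{admissible} if
\begin{equation}\label{adm}
|\xi^{(j)}|\le\delta^2\rho^j\ \ (j=0,1,2),\qquad|\zeta|\le2\Lambda,\qquad|\dot\zeta|+|\dot\zeta'|\le\rho .
\end{equation}
We set $z=\rho\zeta$ and $e=\re z$. For admissible pairs,
\begin{equation}\label{zder}
z=O(\Lambda\rho),\qquad z'=i\sqrt3z+O(\Lambda\rho^2),\qquad z''=-3z+O(\Lambda\rho^2).
\end{equation}

\section{The approximate solution}

Let $(\xi,\zeta)$ be admissible and put $x=X-\xi(s)$. For $|x|\le3R$, the right side of \eqref{local} becomes
\[
\mathcal S(v)=v_{xx}+v_{ss}-v+v^3+\mathcal Bv,
\]
where, with the $A_i$ evaluated at $(x+\xi,s)$,
\[
\mathcal Bv=(A_1-1)v_{ss}+A_1(\xi'^2v_{xx}-2\xi'v_{xs})+(A_2-A_1\xi''-A_3\xi')v_x+A_3v_s+A_4v .
\]
We set $\mathcal B=0$ for $|x|>3R$, so that $\mathcal S$ is defined on $\mathfrak S$. The coefficients of $\mathcal B$ are bounded by $C\rho(1+|x|)$, hence by $C\e R$. Define
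\[
v_0=U+e\Z+ke\,\varpi_1+w,\qquad w=|z|^2\varpi_0+\re(z^2)\varpi_2,
\]
and
\[
\mathcal L=\partial_s^2+\mathcal L_0,\qquad\mathcal K\zeta=\re\big[(\partial_s+i\sqrt3)(\rho\dot\zeta)\big].
\]

\begin{lemma}\label{error}
We have $\mathcal S(v_0)=(\mathcal J\xi)U'+(\mathcal K\zeta)\Z+S_{\rm od}+S_{\rm ev}+O(\Lambda\rho^3)$, with
\begin{align*}
S_{\rm od}&=-2\xi'e'\Z'+6ke^2U\Z\varpi_1+24k\re(z^2)\,x\varpi_2,\\
S_{\rm ev}&=\xi'^2U''+bxU'+qU+6k\xi e\Z+6eU\Z w+e^3\Z^3+S_3,
\end{align*}
where $S_3=O(\Lambda^2\rho^3)$. The function $S_{\rm od}$ is odd in $x$ and $S_{\rm ev}$ is even. Moreover $\|\mathcal S(v_0)\|_2\le C$.
\end{lemma}

\begin{proof}
With $\Phi=v_0-U$ we have $\mathcal S(v_0)=\mathcal BU+(\mathcal L+\mathcal B)\Phi+3U\Phi^2+\Phi^3$. The truncation of $\mathcal B$ has a negligible effect on these terms. Because $p=-2\rho'/\rho$,
\[
e''+pe'+3e=\rho\re(\zeta''+3\zeta)+(\rho''+p\rho')\re\zeta=\mathcal K\zeta+O(\Lambda\rho^3).
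\]
Lemma \ref{geo}, \eqref{adm} and \eqref{zder} give, each with an error $O(\Lambda\rho^3)$,
\begin{align*}
\mathcal BU&\approx(\mathcal J\xi)U'+\xi'^2U''+bxU'+qU,\\
(\mathcal L+\mathcal B)(e\Z)&\approx(e''+pe'+3e)\Z+6k(x+\xi)e\Z-2\xi'e'\Z',\\
(\mathcal L+\mathcal B)(ke\varpi_1)&\approx-6kxe\Z,\\
(\mathcal L+\mathcal B)w&\approx-3e^2U\Z^2+24k\re(z^2)\,x\varpi_2+S_3,\\
3U\Phi^2+\Phi^3&\approx3e^2U\Z^2+6eU\Z w+e^3\Z^3+6ke^2U\Z\varpi_1 .
\end{align*}
In the fourth line we used $2e^2=|z|^2+\re z^2$ and set
\[
S_3=(|z|^2)''\varpi_0+\re\big((z^2)''+12z^2\big)\varpi_2+pw_s .
\]
Adding the five lines gives the expansion. Every term in it is $O(\rho^2)$, since $\delta^2\Lambda\le1$ and $\Lambda^3\e\le1$.
\end{proof}

\section{The gluing procedure and the projected problem}

\subsection{Solvability of the linear problem}
Write a function on $\mathfrak S$ as $F=F_0(s)U'+F_1(s)\Z+F^\perp$, where $F_0=\frac34\int FU'\dd x$ and $F_1=\frac34\int F\Z\dd x$. Its nearly resonant part is
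\[
\Pi F=([\chi]F_0)U'+([\chi_1]F_1)\Z .
\]

\begin{lemma}\label{linear}
There is a linear operator $\mathcal T$, commuting with translations in $s$, such that $\mathcal{LT}=\mathcal{TL}=1-\Pi$ and $\|\mathcal TF\|_{n,*}\le C\|F\|_n$ for $n=0,2$.
\end{lemma}

\begin{proof}
Let $\mathcal T_0$ and $\mathcal T_1$ be the multipliers with symbols $-(1-\chi)/\tau^2$ and $(1-\chi_1)/(3-\tau^2)$. Their kernels are bounded and decay rapidly. Also $(\mathcal T_0f)''=f-[\chi]f$ and $(\mathcal T_1f)''+3\mathcal T_1f=f-[\chi_1]f$. We define
\[
\mathcal TF=(\mathcal T_0F_0)U'+(\mathcal T_1F_1)\Z+\phi^\perp,\qquad\phi^\perp=\mathcal L^{-1}F^\perp .
\]
The first two terms obey the estimate by \eqref{temp}. On the orthogonal complement of $U'$ and $\Z$ we have $-\mathcal L_0\ge1$. So $\phi^\perp$ is well defined and
\[
\|\phi^\perp(\cdot,s)\|_{L^2}\le\frac12\int_\R e^{-|s-s'|}\|F^\perp(\cdot,s')\|_{L^2}\dd s' .
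\]
Thus the right side of $(1-\partial_x^2-\partial_s^2)\phi^\perp=3U^2\phi^\perp-F^\perp$ has norm at most $C\|F\|_n$. The fundamental solution of this equation is integrable against $e^{|x|/2}(1+|s|)^n$. Hence $\|\phi^\perp\|_n\le C\|F\|_n$, and interior $H^2$ estimates finish the proof.
\end{proof}

\subsection{The nonlinear intermediate problem}
Let $\eta$ be a fixed smooth cut-off function of $x/R$, equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge2R$. We look for
\[
u=\eta\mathbf u+\psi,\qquad\mathbf u=P^{1/2}v,\qquad v=v_0+\phi,
\]
with $\phi$ defined on $\mathfrak S$ and $\psi$ on $\R^2$. Put
\begin{align*}
F&=\mathcal S(v_0)+\mathcal B\phi+3(v_0^2-U^2)\phi+3v_0\phi^2+\phi^3+3\eta P^{-1/2}v^2\psi,\\
\mathcal G&=2\nabla\eta\cdot\nabla\mathbf u+\mathbf u\Delta\eta+(\eta^3-\eta)\mathbf u^3+3\eta\mathbf u\psi^2+\psi^3,
\end{align*}
and consider the system
\begin{equation}\label{glue}
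\phi=-\mathcal TF,\qquad\psi=(-\Delta+P)^{-1}\mathcal G .
\end{equation}
Expanding the cube shows that a solution of \eqref{glue} satisfies
\begin{equation}\label{proj}
\mathcal S(v)+3\eta P^{-1/2}v^2\psi=\Pi F,\qquad\Delta u-Pu+u^3=\eta P^{3/2}\,\Pi F .
\end{equation}

\begin{proposition}\label{inter}
For $\mu\in\mathcal I$ and admissible $(\xi,\zeta)$, system \eqref{glue} has a solution with
\[
\|\phi\|_{2,*}+e^{R/4}\|\psi\|_{L^2\cap L^\infty}\le C .
\]
After $s$ is rescaled to $\R/\mathbb Z$, it depends continuously on $(\mu,\xi,\zeta)\in\mathcal I\times C^2\times C^2$. The components of $F-\mathcal S(v_0)$ along $U'$ and $\Z$ are $O(\Lambda\rho(s)^3)$ in $L^2(s-1,s+1)$.
\end{proposition}

\begin{proof}
We invert $-\Delta+P$ in its energy space. Since $P\ge1$, the comparison principle gives $|(-\Delta+P)^{-1}\mathcal G|\le(1-\Delta)^{-1}|\mathcal G|$. So the inverse is bounded from $L^2$ to $L^2\cap L^\infty$.

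Use the norm in the statement. By Lemmas \ref{error} and \ref{linear}, the right side of \eqref{glue} is bounded at $(0,0)$, independently of $\Lambda$. On a ball of fixed radius its Lipschitz constant is $O(\e R+\Lambda\e)$, for the following reasons. The terms $\mathcal B\phi$ and $3(v_0^2-U^2)\phi+3v_0\phi^2+\phi^3$ contribute $O(\e R)$ and $O(\Lambda\e)$. The first three terms of $\mathcal G$ are supported in $R\le|x|\le2R$, where the weight supplies a factor $e^{-R/2}$. Every other term carries a spare factor $e^{-R/4}$ from $\psi$. Changes of variables and the weights $\rho^{-n}$ cost only powers of $\e$.

The contraction principle gives the solution. By \eqref{stat}, the curves depend continuously on $\mu$ in every $C^j$. So for fixed $(\phi,\psi)$ the right side of \eqref{glue} is continuous in the parameters, and hence the fixed point is continuous too.

For the last claim, the decay of $U'$ and $\Z$ absorbs the factor $1+|x|$ in the coefficients of $\mathcal B$. Thus $\mathcal B\phi$ contributes $O(\rho^3)$. The remaining terms are $O(\Lambda\rho^3)$.
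\end{proof}

\section{Deriving the reduced system}\label{s6}

\subsection{Projections of the error and expansion of the mass}
With $F$ and $u$ given by Proposition \ref{inter}, define
\[
E_0=F_0-\mathcal J\xi,\qquad E_1=F_1-\mathcal K\zeta,\qquad
\mathcal N_0=-[\tilde\chi]E_0,\qquad\mathcal N_1=-\rho^{-1}[\chi_+]E_1,
\]
and $M=\int_{\R^2}u^2$.

\begin{lemma}\label{reduced}
For admissible pairs,
\begin{align}
\mathcal N_0&=\tfrac32k|z|^2+O(\Lambda\rho^3),\label{N0}\\
\mathcal N_1&=i\sqrt3\big(k\xi-\mathfrak b|z|^2\big)\zeta+O(\Lambda^2\rho^2),\qquad|\mathcal N_1|+|\mathcal N_1'|\le\delta\rho,\label{N1}\\
M&=4\int\Big(1+k\xi-\frac12|z|^2\Big)\dd s+O(\Lambda Q).\label{M}
\end{align}
\end{lemma}

\begin{proof}
Each function $f$ in the following list satisfies $f'-i\tau f=O(\rho^3)$:
\[
\xi'^2,\ b,\ q,\ k|z|^2\ \ (\tau=0);\qquad\xi'z,\ k\xi z,\ |z|^2z\ \ (\tau=\sqrt3);
\]
\[
kz^2\ \ (\tau=2\sqrt3);\qquad z^3\ \ (\tau=3\sqrt3).
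\]
The conjugates do so with $-\tau$. We apply Lemma \ref{filter}(ii) to these functions and Lemma \ref{filter}(i) to all remainders.

By parity, $E_0=\frac34\int S_{\rm od}U'\dd x+O(\Lambda\rho^3)$. Only the terms with $\tau=0$ survive $[\tilde\chi]$. They give $\frac34\cdot3k|z|^2\int UU'\Z\varpi_1=-\frac32k|z|^2$, which proves \eqref{N0}.

Likewise $E_1=\frac34\int S_{\rm ev}\Z\dd x+O(\Lambda\rho^3)$. We have
\[
e\re z^2=\tfrac12|z|^2e+\tfrac12\re z^3,\qquad e^3=\tfrac34|z|^2e+\tfrac14\re z^3 .
\]
By Lemma \ref{ints}, the terms with $\tau=\pm\sqrt3$ add up to $6(k\xi-\mathfrak b|z|^2)e$. Now $\chi_+(\sqrt3)=1/(i\sqrt3)$, and $\chi_+$ vanishes at the other multiples of $\sqrt3$. This gives the expansion in \eqref{N1}. In particular $\rho\mathcal N_1=O(\delta^2\Lambda\rho^2)$. The function $\rho\mathcal N_1$ is fixed by a multiplier with symbol in $C_c^\infty$, so its derivative obeys the same bound. As $\delta\Lambda$ is small, the inequality in \eqref{N1} follows.

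Since $P\dd y=G\dd x\dd s$, we have $M=\iint\eta^2v^2G\dd x\dd s$ up to a negligible error. Moreover
\[
\int\eta^2v^2G\dd x=4(1+k\xi)+2e\int U\Z+\frac43e^2+2|z|^2\int U\varpi_0+2\re z^2\int U\varpi_2+O(\Lambda\rho^2).
\]
By \eqref{zder} and periodicity, $\int z\dd s$ and $\int z^2\dd s$ are $O(\Lambda Q)$. The coefficient of $|z|^2$ is $\frac23-\frac83=-2$, and \eqref{M} follows.
\end{proof}

\subsection{The reduced system with damping}
For $\nu\in[0,1]$ we consider
\begin{equation}\label{red}
\mathcal J\xi=\mathcal N_0,\qquad\dot\zeta+\nu\delta\rho\,\zeta=\mathcal N_1 .
\end{equation}

\begin{lemma}\label{defect}
If an admissible pair solves \eqref{red}, then $\Pi F=d\,\Z$, where
\[
d=-\nu\delta\,[\chi_1]\re\big[(\partial_s+i\sqrt3)(\rho^2\zeta)\big]=2\sqrt3\,\nu\delta\rho^2\big(\im\zeta+O(\Lambda\rho)\big).
\]
If $\nu=0$, then $u$ solves \eqref{eq} and concentrates on $\Gamma$.
\end{lemma}

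\begin{proof}
The first equation gives $F_0=E_0-[\tilde\chi]E_0$, so $[\chi]F_0=0$. Since $E_1$ is real, the second gives
\[
F_1=E_1-\big[\tilde\chi(\cdot-\sqrt3)+\tilde\chi(\cdot+\sqrt3)\big]E_1-\nu\delta\re\big[(\partial_s+i\sqrt3)(\rho^2\zeta)\big].
\]
Applying $[\chi_1]$ and Lemma \ref{filter}(ii) yields the formulas for $d$.

Let $\nu=0$. Then $u$ solves \eqref{eq} by \eqref{proj}, and it is smooth with finite energy. By \eqref{N0} and \eqref{Jinv}, $|\xi|\le C\Lambda^2D\e$. This gives the first bound in \eqref{conc}. Consequently $u^2\le P/2$ wherever $u<0$ or $d_P\ge2$. Testing \eqref{eq} with the negative part of $u$ shows that $u\ge0$, and then $u>0$ by the strong maximum principle. Finally $\Delta u\ge u/(2\e^2)$ where $\dist(y,\Gamma)\ge2\e$. Comparison with the radial solution of $\Delta f=f/(2\e^2)$ in the ball with centre $y$ and radius $\dist(y,\Gamma)-2\e$ gives the second bound.
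\end{proof}

\section{Solving the reduced system}\label{s7}

\subsection{Solutions of large amplitude}
Put $r=\|\zeta\|_\infty$ and $\Lambda'=\Lambda/(4C_0)$.

\begin{proposition}\label{wind}
Let an admissible pair solve \eqref{red}, with $\Lambda'\le r\le\Lambda$. Then
\begin{equation}\label{const}
|\zeta(s)|^2=r^2+O(1)\qquad\text{for all }s .
\end{equation}
In particular $\zeta$ has no zero. Its winding number $j$ satisfies
\begin{equation}\label{key}
\frac{2\pi j}{\sqrt3}-\frac M4=\Big(\frac12-\mathfrak b\Big)r^2Q+O(\Lambda Q),\qquad
\frac{2\pi j}{\sqrt3}-L=r^2T+O(\Lambda\Theta).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{N1}, $(|\zeta|^2)'=-2\nu\delta\rho|\zeta|^2+O(\Lambda^3\rho^2)$. Integration over a period gives $\nu\delta\int\rho|\zeta|^2\dd s\le C\Lambda^3Q$. Hence the total variation of $|\zeta|^2$ is at most $C\Lambda^3Q$. This proves \eqref{const} in case (a) of (H2). Case (b) is proved in Appendix \ref{appA}.

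Since $2\pi j=\int\im(\zeta'/\zeta)\dd s$, equations \eqref{red} and \eqref{N1} give
\[
\frac{2\pi j}{\sqrt3}=L+\int k\xi\dd s-\mathfrak b\,r^2Q+O(\Lambda Q).
\]
Subtracting one quarter of \eqref{M} gives the first formula in \eqref{key}. Next, $\mathcal J\xi=\frac32r^2k\rho^2+O(\Lambda\rho^3)=r^2\kappa\rho^3+O(\Lambda\rho^3)$. By \eqref{JJ} and \eqref{Jinv},
\[
\int k\xi\dd s=\frac23r^2\int_\Gamma\kappa P^{1/2}J^{-1}\Big(\frac\kappa P\Big)\dd\theta+O(\Lambda\Theta),
\]
and the second formula follows.
\end{proof}

\subsection{A connected set of solutions}
Given $\nu\in[0,1]$, $\mu\in\mathcal I$ and an admissible pair, let $\xi^*$ and $\zeta^*$ be the periodic solutions of
\begin{equation}\label{map}
\mathcal J\xi^*=\mathcal N_0,\qquad
\dot\zeta^*+\delta\rho\,\zeta^*=\mathcal N_1+(1-\nu)\,\delta\rho\,\frac{\Lambda\,\zeta}{\max\{\Lambda,r\}} .
\end{equation}
The second equation is uniquely solvable because $\delta\int\rho\dd s>0$. Let $\mu^*$ be the point of $\mathcal I$ nearest to
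\[
\mu-(\mu''-\mu')(M-a).
\]
In the setting of Theorem \ref{thm2} this just means $\mu^*=\mu$.

The pair $(\xi^*,\zeta^*)$ is admissible for $\mu$. Indeed, \eqref{N0} and \eqref{Jinv} give
\[
|\xi^{*(j)}|\le C\Lambda^2D\e\,\rho^j\le\delta^2\rho^j,
\]
by (H3). At a maximum point of $|\zeta^*|$ we have $\re(\overline{\zeta^*}\dot\zeta^*)=0$, so \eqref{N1} yields
\begin{equation}\label{max}
\|\zeta^*\|_\infty\le1+(1-\nu)\Lambda .
\end{equation}
The equation and its derivative then give $|\dot\zeta^*|+|(\dot\zeta^*)'|\le C\delta\Lambda\rho\le\rho$.

Rescale $s$ to $\R/\mathbb Z$ and let $\mathbb X=C^2(\R/\mathbb Z;\R\times\mathbb C)$. The admissible pairs form the unit ball of a norm $N_\mu$ on $\mathbb X$, which depends continuously on $\mu$. We extend our map to $\R\times\mathbb X$ by first projecting $\mu$ onto $\mathcal I$ and then dividing $(\xi,\zeta)$ by $\max\{1,N_\mu(\xi,\zeta)\}$. The result is a continuous map
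\[
[0,1]\times\R\times\mathbb X\to\R\times\mathbb X,\qquad(\nu,\mu,\xi,\zeta)\mapsto(\mu^*,\xi^*,\zeta^*).
\]
Its range is bounded in $\R\times C^3$, hence relatively compact.

We use the continuation theorem of Leray, Schauder and Browder \cite{LS,Bro}: \emph{if $Y$ is a Banach space and $\mathcal A:[0,1]\times Y\to Y$ is continuous with relatively compact range, then $\{(\nu,y):\mathcal A(\nu,y)=y\}$ contains a compact connected set which meets both $\nu=0$ and $\nu=1$.}

Let $\mathcal C$ be such a set for our map. On $\mathcal C$ we have $\mu\in\mathcal I$, and $(\xi,\zeta)$ is admissible. Where $r\le\Lambda$, the pair solves \eqref{red}.

\begin{lemma}\label{cont}
Suppose that no integer is the winding number both of a point of $\mathcal C$ with $r=\Lambda'$ and of a point of $\mathcal C$ with $r=\Lambda$. Then $r<\Lambda$ on $\mathcal C$. Consequently a point of $\mathcal C$ with $\nu=0$ gives a solution of \eqref{eq} concentrating on $\Gamma_\mu$.
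\end{lemma}

\begin{proof}
The winding number $j$ is locally constant on $\mathcal C\cap\{\Lambda'\le r\le\Lambda\}$. Let $\mathcal W$ be the set of its values on $\mathcal C\cap\{r=\Lambda'\}$. The subsets
\[
\{r\le\Lambda'\}\cup\{\Lambda'\le r\le\Lambda,\ j\in\mathcal W\},\qquad
\{r\ge\Lambda\}\cup\{\Lambda'\le r\le\Lambda,\ j\notin\mathcal W\}
\]
of $\mathcal C$ are closed and disjoint, and they cover $\mathcal C$. By \eqref{max}, the first contains the points with $\nu=1$. So the second is empty, and Lemma \ref{defect} applies.
\end{proof}

\section{The mass constraint and the proofs of the theorems}\label{s8}

\begin{proof}[Proof of Theorem \ref{thm1}]
On $\mathcal C$ we have $\mathcal J\xi=O(\Lambda^2\rho^3)$. By \eqref{Jinv} and \eqref{M},
\begin{equation}\label{ML}
|M-4L|\le C\Lambda^2\Theta\le L .
\end{equation}
Take the constant in \eqref{range} larger than $C\Lambda^2$. At a point of $\mathcal C$ with $\mu=\mu'$ we would have $M<a$, and then $\mu^*\ne\mu$. In the same way $\mu=\mu''$ is impossible. So $\mu$ is interior to $\mathcal I$, and $\mu^*=\mu$ means that
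\[
M=a\qquad\text{on }\mathcal C .
\]
Now \eqref{ML} gives $a/5\le L\le a/3$. By (H4), $Q$ varies on $\mathcal C$ by a factor at most $2C_0$. For $\Lambda'\le r\le\Lambda$, the first formula in \eqref{key} reads
\begin{equation}\label{final}
\frac{2\pi j}{\sqrt3}-\frac a4=\Big(\frac12-\mathfrak b\Big)r^2Q\,\big(1+O(\Lambda^{-1})\big).
\end{equation}
Every value of $r^2Q$ with $r=\Lambda'$ is at most one eighth of every value with $r=\Lambda$. Since $\mathfrak b<\frac12$, the corresponding winding numbers differ when $\Lambda$ is large. Lemma \ref{cont} gives the solution, and its mass is $a$.

If instead $\dist(\frac{\sqrt3}4a,2\pi\mathbb Z)\ge2\Lambda^2\max_{\mathcal I}Q$, then \eqref{final} rules out $r=\Lambda$ altogether, and (H4) is not used.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Now $L$, $T$ and $\Theta$ are fixed. If $|T|\ge\Theta/C_0$, the second formula in \eqref{key} reads $2\pi j/\sqrt3-L=r^2T(1+O(\Lambda^{-1}))$. So the winding numbers at $r=\Lambda'$ and $r=\Lambda$ differ. In the other case we use $|T|\le C\Theta$. The same formula gives $\dist(\sqrt3L,2\pi\mathbb Z)\le C\Lambda^2\Theta$ if $r=\Lambda$, so this level does not occur. Lemma \ref{cont} and \eqref{ML} conclude the proof.
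\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take $\mu=\varepsilon^{-2}\inf V$ and $W=\varepsilon^{-2}V-\mu$. Then $J$ and $D$ do not depend on $\varepsilon$, while $Q$, $\Theta$, $T$ and $1/L$ are constant multiples of $\varepsilon$. Condition \eqref{twist} says that $T\ne0$. Theorem \ref{thm2} applies with $K=2$, $m=3$ and a suitable $C_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
In this proof $r$ is the polar radius and constants depend on $F$. Choose $0<\tau_1<\tau_2$ with $\max F_r(r_1,\cdot)<-\tau_2$ and $-\tau_1<\min F_r(r_2,\cdot)$. Let $n$ be a large integer and $\mu=\frac32n\tau$, with $\tau\in[\tau_1,\tau_2]$.

\emph{The curves.} A polar graph $r(\vartheta)$ is stationary if
\[
r''=r+\frac{2r'^2}r+\frac{3(r^2+r'^2)(F_r-r^{-2}r'F_\vartheta)}{2(\mu+F)} .
\]
Let $r_0(\vartheta)\in(r_1,r_2)$ solve $F_r(r_0,\vartheta)=-\tau$, and put $r=n+r_0+f$. The equation becomes
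\[
-f''+n\tau^{-1}F_{rr}(r_0,\vartheta)f=nf^2\mathcal R_1+\mathcal R_2 .
\]
Here $\mathcal R_1,\mathcal R_2$ are functions of $(f,f',\vartheta)$ which are bounded in $C^1$, uniformly in $n$, for $|f|+|f'|\le1$. By the maximum principle and interpolation, the inverse of the left side is bounded from $L^\infty$ to the norm $n\|f\|_\infty+\sqrt n\|f'\|_\infty+\|f''\|_\infty$. The contraction principle gives a solution which is bounded in this norm and continuous in $\mu$.

The curve $\Gamma_\mu/n$ is then $O(1/n)$-close to the unit circle in $C^2$. On $\Gamma_\mu$ we have $\kappa=O(1/n)$, $P\asymp n$ and $P_{tt}=F_{rr}+O(1/n)$. So the zeroth order coefficient of $J$ is at least $1/(Cn)$, and the maximum principle gives $\|J^{-1}\|_{L^\infty\to L^\infty}\le Cn$.

\emph{The dilation.} Let $\lambda=n^{1/3}$ and replace $u$, $P$ by $\lambda u(\lambda\,\cdot)$, $\lambda^2P(\lambda\,\cdot)$. This preserves \eqref{eq}, \eqref{mass} and $L$. Afterwards $|\nabla^jW|/P\le C\lambda^j/n\le C$ for $j\le3$, and
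\[
\e\asymp n^{-5/6},\qquad L\asymp n^{3/2},\qquad Q\asymp n^{-1/6},\qquad D\le Cn^{1/3},\qquad\Theta\le Cn^{1/6}.
\]
Hence (H1)--(H4) hold for large $n$, with $K=2$ and $m=3$.

\emph{The count.} We have $4L=8\pi(3\tau/2)^{1/2}n^{3/2}(1+O(1/n))$. By Theorem \ref{thm1} there are constants $a_1<a_2$ such that every $a\in[a_1n^{3/2},a_2n^{3/2}]$ is attained. A given large $a$ lies in this interval for at least $c_Wa^{2/3}$ integers $n$. The solutions are distinct, because their curves lie in the disjoint annuli $n+r_1\le|y|\le n+r_2$.
\end{proof}

\appendix

\section{Proof of (\ref{const}) for long curves}\label{appA}

Assume case (b) of (H2), and let $N=4K+1$, so that $m-3=2N$. We say that a function has \emph{type} $n$ if its Fourier spectrum in $s$ lies in
\[
\bigcup_{|l|\le n}\big[l\sqrt3-n\sigma,\ l\sqrt3+n\sigma\big].
\]
It is \emph{slow} if the spectrum lies in the interval with $l=0$. Types add under multiplication, and products of slow functions are slow. Derivatives, multipliers and $\mathcal T$ do not enlarge the spectrum.

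The number of multiplications in Steps 1 and 2 depends only on $N$. So all approximations built there have type $n$ for some $n=n(N)$ independent of $\sigma$. We fix $\sigma=1/(100n)$.

\smallskip\noindent{\bf Step 1. The coefficients are almost slow.}
The kernel of $[\chi]$ has integral $1$ and vanishing higher moments. So $|\partial_s^Nf|\le C\e^N$ implies $f-[\chi]f=O(\e^N)$. By Lemma \ref{geo} this applies to $b$, $p$ and $\partial_X^jA_i$ for $j<N$.

Applying $\mathcal T_0$ to the first equation in \eqref{red} gives
\[
\xi=[\chi]\xi-\mathcal T_0\mathcal N_0+\mathcal T_0(b\xi-p\xi').
\]
The first two terms on the right are slow of type $2$. The operator $\xi\mapsto\mathcal T_0(b\xi-p\xi')$ has norm $O(\e)$ on $C^2$. Replace $b,p$ by $[\chi]b,[\chi]p$ and iterate $N$ times. This gives a slow function $\bar\xi$ with $\|\xi-\bar\xi\|_{C^2}\le C\e^N$.

Next, $A_i(x+\xi,s)=\sum_{j<N}\partial_X^jA_i(x,s)\,\xi^j/j!+O(\e^N)$. Hence each coefficient of $\mathcal B$ is uniformly within $O(\e^N)$ of a slow function. Let $\omega=(PG)(x+\xi,s)$, so that $\omega\le C\e^{-2K}$. In the same way $\omega$, $\omega A_1$ and $\omega A_4$ are within $O(\e^{N-2K})$ of slow functions for $|x|\le3R$.

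\smallskip\noindent{\bf Step 2. The solution has almost finite type.}
Let $\Phi=v-U$. By \eqref{proj} and Lemma \ref{defect}, $\mathcal S(v)-d\Z$ is negligible. Applying $\mathcal T$, we find in the norm $\|\cdot\|_{0,*}$
\[
\Phi=\Pi\Phi+\mathcal T(d\Z)-\mathcal T\big(\mathcal B(U+\Phi)+3U\Phi^2+\Phi^3\big)+O(\e^N).
\]
The function $\Pi\Phi+\mathcal T(d\Z)$ has type $1$ and norm $O(\Lambda\e)$. Regard it as given, and replace the coefficients of $\mathcal B$ by their slow approximations. Without the remainder, the right side then maps the ball of radius $\e^{2/3}$ to itself, with Lipschitz constant at most $\e^{1/2}$. This ball contains $\Phi$. After $2N$ iterations starting from $0$ we obtain a function $\bar v=U+\bar\Phi$ of type $n$ with $\|v-\bar v\|_{0,*}\le C\e^N$.

\smallskip\noindent{\bf Step 3. An approximate conservation law.}
Let $\mathcal X$ be a multiplier whose symbol is in $C_c^\infty$, is odd and purely imaginary, and equals $il$ on $[l\sqrt3-\frac12,l\sqrt3+\frac12]$ for $|l|\le5n$. It commutes with derivatives, and $[\chi]\mathcal X=0$. It annihilates the slow functions above, and it obeys the Leibniz rule on products of total type at most $5n$.

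Let $\mathcal D=\partial_s-\xi'\partial_x$. For $|x|\le3R$ the operator has the divergence form
\[
\omega\,\mathcal S(v)=(\omega v_x)_x+\mathcal D(\omega A_1\mathcal Dv)-\omega(1-A_4)v+\omega v^3 .
\]
Multiply by $\varphi=\mathcal Xv$ and integrate over $|x|\le3R$. Up to negligible terms,
\begin{equation}\label{noether}
d\int\omega\Z\varphi\dd x=\partial_s\int\omega A_1\varphi\,\mathcal Dv\dd x
-\int\omega\big\{v_x\varphi_x+A_1\mathcal Dv\,\mathcal D\varphi+(1-A_4)v\varphi-v^3\varphi\big\}\dd x .
\end{equation}
In the last integral replace $v$, $\xi$, $\omega$, $\omega A_1$ and $\omega A_4$ by their approximations. The error is $O(\e^{N-2K})$ in $L^1(s-1,s+1)$. By the Leibniz rule, the new integrand is $\mathcal X$ applied to the corresponding approximation of
\[
\tfrac12\omega\big\{v_x^2+A_1(\mathcal Dv)^2+(1-A_4)v^2-\tfrac12v^4\big\}.
\]
It is therefore annihilated by $[\chi]$. Applying $[\chi]$ to \eqref{noether}, we see that $I=[\chi]\int\omega A_1\varphi\,\mathcal Dv\dd x$ satisfies
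\[
I'=[\chi]\Big(d\int\omega\Z\varphi\dd x\Big)+O(\e^{N-2K}).
\]

\smallskip\noindent{\bf Step 4. Conclusion.}
By \eqref{zder}, Lemma \ref{filter} and Proposition \ref{inter},
\[
\varphi=-\rho\,(\im\zeta)\Z+O(\Lambda^2\rho^2),\qquad\mathcal Dv=-\sqrt3\rho\,(\im\zeta)\Z+O(\delta^2\rho).
\]
Both $\rho^2\omega$ and $A_1$ differ from $1$ by at most $C\rho(1+|x|)$. Write $2(\im\zeta)^2=|\zeta|^2-\re\zeta^2$, and use Lemma \ref{filter} and the formula for $d$. We obtain
\[
I=\tfrac2{\sqrt3}|\zeta|^2+O(1),\qquad
I'=-\tfrac4{\sqrt3}\,\nu\delta\rho\big(|\zeta|^2+O(1)\big)+O(\e^{N-2K}).
\]
At a maximum point of $I$ we have $I'=0$ and $|\zeta|^2=r^2+O(1)$. Since $r\ge\Lambda'$ is large and $\rho\ge\e^K/C$, this forces $\nu\delta r^2\le C\e^{N-3K}$. Then $|I'|\le C\e^{N-3K}$ everywhere. So the oscillation of $I$ is at most $CL\e^{N-3K}\le C\e$, and \eqref{const} follows. \qed

\begin{thebibliography}{99}

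\bibitem{ABIK} T. Akahori, Y. Bahri, S. Ibrahim and H. Kikuchi, \emph{Pitchfork bifurcation at line solitons for nonlinear Schr\"odinger equations on the product space $\R\times\mathbb T$}, arXiv:2103.05887.

\bibitem{AMN} A. Ambrosetti, A. Malchiodi and W.-M. Ni, \emph{Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres I}, Comm. Math. Phys. 235 (2003), 427--466.

\bibitem{Bro} F. E. Browder, \emph{On continuity of fixed points under deformations of continuous mappings}, Summa Brasil. Math. 4 (1960), 183--191.

\bibitem{CMZ} A. Capietto, J. Mawhin and F. Zanolin, \emph{A continuation approach to superlinear periodic boundary value problems}, J. Differential Equations 88 (1990), 347--395.

\bibitem{Dancer} E. N. Dancer, \emph{New solutions of equations on $\R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001), 535--563.

\bibitem{DKW} M. del Pino, M. Kowalczyk and J. Wei, \emph{Concentration on curves for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 60 (2007), 113--146.

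\bibitem{DG} L. Duan and Q. Guo, \emph{Solutions with one dimensional concentration for a Gross-Pitaevskii system in $\R^N$, $N=2,3$}, arXiv:2612.49879.

\bibitem{DWY} L. Duan, S. Wei and J. Yang, \emph{Solutions with one dimensional concentration for a two dimensional Gross-Pitaevskii model with general potential}, arXiv:2602.20554.

\bibitem{DWY2} L. Duan, S. Wei and J. Yang, \emph{Solutions with one dimensional concentration for a two dimensional Schr\"odinger model with general potential and involving mass subcritical and supercritical exponents}, arXiv:2611.27498.

\bibitem{GTZ} Q. Guo, S. Tian and Y. Zhou, \emph{Curve-like concentration for Bose-Einstein condensates}, Calc. Var. Partial Differential Equations 61 (2022), Paper No. 63.

\bibitem{GS} Y. Guo and R. Seiringer, \emph{On the mass concentration for Bose-Einstein condensates with attractive interactions}, Lett. Math. Phys. 104 (2014), 141--156.

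\bibitem{LS} J. Leray and J. Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3) 51 (1934), 45--78.

\bibitem{LPWY} P. Luo, S. Peng, J. Wei and S. Yan, \emph{Excited states of Bose-Einstein condensates with degenerate attractive interactions}, Calc. Var. Partial Differential Equations 60 (2021), Paper No. 155.

\bibitem{MSY} F. Mahmoudi, F. Subiabre S\'anchez and W. Yao, \emph{On the Ambrosetti-Malchiodi-Ni conjecture for general submanifolds}, arXiv:1405.6752.

\bibitem{MP} R. Mazzeo and F. Pacard, \emph{Foliations by constant mean curvature tubes}, arXiv:math/0308044.

\bibitem{Sch} G. Schneider, \emph{Error estimates for the Ginzburg-Landau approximation}, Z. Angew. Math. Phys. 45 (1994), 433--457.

\bibitem{WWY} L. Wang, J. Wei and J. Yang, \emph{On Ambrosetti-Malchiodi-Ni conjecture for general hypersurfaces}, Comm. Partial Differential Equations 36 (2011), 2117--2161.

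\bibitem{Whi} G. B. Whitham, \emph{Linear and Nonlinear Waves}, Wiley, New York, 1974.

\bibitem{Yam} Y. Yamazaki, \emph{Stability of line standing waves near the bifurcation point for nonlinear Schr\"odinger equations}, Kodai Math. J. 38 (2015), 65--96.

\end{thebibliography}
\end{document}
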